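\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remks}[thm]{Remarks}
\newtheorem{traj}[thm]{Trajectories}
\newtheorem{cyc}[thm]{Points in cycles of a given length}
\newtheorem{haar}[thm]{Free families of Haar unitaries}
\newtheorem{mats}[thm]{Permutation matrices}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathcal S}
\newcommand{\tok}{^{(k)}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of asymptotic freeness]{A short proof of asymptotic
freeness for random permutations with restricted cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

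\begin{abstract}
Consider independent random $N\times N$ permutation matrices
$U_1,\ldots,U_s$, where $U_r$ is uniform among the permutations whose cycle
lengths lie in a set $A_r$. Neagu proved that, if each $A_r$ is finite or
satisfies $\sum_{j\notin A_r}1/j<\infty$, these matrices converge in
$*$-distribution to $*$-free Haar unitaries of orders $\sup A_r$, and that the
convergence is almost sure if the finite sets among the $A_r$ are singletons.
An elementary proof is given here, based on one symmetry argument and one
double count. It yields almost sure convergence for arbitrary non-empty sets
$A_r$.
\end{abstract}

\maketitle

\section{Introduction.}

Voiculescu \cite{Voiculescu} discovered that large independent random matrices
often behave like free random variables. Nica \cite{Nica} proved that uniform
permutation matrices are an example, the limit being a $*$-free family of Haar
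unitaries. By restricting the cycle lengths of the permutations, Neagu
\cite{Neagu} obtained limits which include unitaries of finite order.

To describe that result, let $A_1,\ldots,A_s$ be non-empty sets of positive
integers, and let $U_1,\ldots,U_s$ be independent $N\times N$ permutation
matrices, with $U_r$ uniform among those whose cycle lengths all lie in $A_r$.
Theorem 4.6 of \cite{Neagu} assumes that, for every $r$,
\begin{equation}\label{condition}
A_r\text{ is finite}\qquad\text{or}\qquad
\sum_{j\in\N\setminus A_r}\frac1j<\infty.
\end{equation}
It asserts that the $U_r$ converge in $*$-distribution to a $*$-free family of
$(\sup A_r)$-Haar unitaries, and that they do so almost surely if every finite
$A_r$ is a singleton. This paper gives a short, self-contained proof of both
assertions. The proof uses neither \eqref{condition} nor the singleton
hypothesis, so the result (Theorem \ref{thm} below) is almost sure convergence
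for all choices of the sets $A_r$.

The proof in \cite{Neagu} expands moments over the quotients of an edge-colored
graph and classifies the leading quotients. Their weights are evaluated by
Hayman's saddle point method and a Tauberian theorem, and almost sure
convergence comes from a further covariance estimate. Finer information on
words in such permutations, or in related models, was obtained in
\cite{BG-words,KM,PZ}, and \cite{Male} develops a general theory of permutation
invariant matrices. The shortest route to Neagu's theorem that I can assemble
from later work has three parts: the moment bound of Collins and Dykema
\cite[Theorem 2.1]{CD}, proved by a sum over partitions; cycle asymptotics from
generating functions, as in \cite{Neagu,BG-cycles}; and concentration of measure
on the symmetric group, as used in \cite[Section 6]{DKP}. The two ideas of
Sections 2 and 3 replace all three parts.

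Section 2 shows that an alternating product of powers of the permutations has
few fixed points if each factor does. One follows several points through the
product and waits for a repetition. For uniform permutations this method goes
back at least to Broder and Shamir \cite{BS}, and the use of several successive
trajectories is taken from Eberhard \cite[Section 2]{Eberhard}, who follows
\cite{GHSSV}. Those arguments use the fact that an unrevealed value of a uniform
permutation is uniform among the available points. Here we apply a whole power
at each step and replace that fact by a switching, namely conjugation by a
transposition, which works for every cycle type. The resulting bound covers all
moments at once. Its first moment case for two permutations is essentially
contained in the theorem of Collins and Dykema.

Section 3 shows that few points lie in cycles of length $j$ as soon as some
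length $m>j$ is allowed. The classical formula for the factorial moments of
cycle counts (see, for instance, \cite[Section 1.3]{BG-cycles}) involves the
number of permutations with the allowed cycle lengths, and estimating this
number is the analytic part of \cite{Neagu}. The observation used here is that
suitable factorial moments for the lengths $j$ and $m$ are \emph{equal}, so the
number never has to be estimated.

Section 4 recalls the free probabilistic definitions, states the theorem, and
deduces it from these two bounds.

\section{Trajectories and Their Repetitions.}

\begin{notn}
We write $[N]=\{1,\ldots,N\}$, and $\Sym_N$ for the group of permutations of
$[N]$. The number of fixed points of $\sigma\in\Sym_N$ is $\fix(\sigma)$. The
letter $p$ always denotes a positive integer, and
$\|X\|_p=(\E|X|^p)^{1/p}$.
\end{notn}

\begin{traj}\label{traj}
(a) In this section, $\sigma_1,\ldots,\sigma_s$ are independent random
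permutations, each uniformly distributed over a conjugacy class of $\Sym_N$. Fix
$n\geq1$, integers $e_1,\ldots,e_n$, and indices $r_1,\ldots,r_n\in[s]$ such that
$r_i\neq r_{i+1}$ for $i<n$. Put
\[
\tau_i=\sigma_{r_i}^{e_i}\qquad(i\in[n]),
\]
and let $f$ be a constant with $\fix(\tau_i)\leq f$ for every $i$.

(b) The \emph{trajectory} of $z\in[N]$ is the sequence
\[
z,\quad\tau_1(z),\quad\tau_2\tau_1(z),\quad\ldots,\quad\tau_n\cdots\tau_1(z).
\]
Choose starting points $z_1,\ldots,z_p$ uniformly in $[N]$, independently of each
other and of the permutations. Writing their trajectories one after another
gives a random sequence $x_1,\ldots,x_L$, where $L=p(n+1)$. A term of this
sequence is \emph{fresh} if it differs from all earlier terms.
\end{traj}

\begin{lemma}\label{step}
Let $0\leq t<L$, and let $H$ be an event of positive probability obtained by
prescribing the values of $x_1,\ldots,x_t$. Suppose that $x_{t+1}$ begins one of
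the $p$ trajectories, or that $x_t$ is fresh on $H$. Then
\[
q:=P(x_{t+1}\text{ is not fresh}\mid H)\leq\frac{f+2L}{N}.
\]
\end{lemma}

\begin{proof}
If $x_{t+1}$ begins a trajectory, then it is uniform and independent of $H$, so
$q\leq t/N$. Otherwise $x_{t+1}=\tau_i(x_t)$, where $i$ is determined by $t$. Let
$x$ be the prescribed value of $x_t$, and let $F$ be the set of prescribed values
of $x_1,\ldots,x_{t-1}$. Then $x\notin F$ and
\[
q=P\big(\tau_i(x)\in F\cup\{x\}\mid H\big).
\]

The event $H$ is given by $t$ conditions, one for each term. Each condition
either specifies a starting point or has the form $\tau_h(b)=c$, where $b$ and $c$
are the prescribed values of consecutive terms. The first $t-1$ conditions
mention only points of $F$. The last concerns a starting point (if $i=1$) or
$\tau_{i-1}$ (if $i>1$), so it does not involve $\sigma_{r_i}$.

Given $y\in[N]\setminus F$, let $\theta$ be the transposition of $x$ and $y$ (the
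identity if $y=x$). Replace $\sigma_{r_i}$ by $\theta\sigma_{r_i}\theta$, keeping
the other permutations and the starting points. This operation preserves the
joint distribution. It also preserves each of the $t$ conditions, because
$\theta$ fixes $F$ pointwise. Since $\theta\tau_i\theta(x)\in F\cup\{x\}$ if and
only if $\tau_i(y)\in F\cup\{y\}$, we obtain
\begin{equation}\label{symmetry}
q=P\big(\tau_i(y)\in F\cup\{y\}\mid H\big)
\qquad\text{for every }y\in[N]\setminus F.
\end{equation}
The permutation $\tau_i$ sends $|F|$ points into $F$ and fixes at most $f$ points.
Summing \eqref{symmetry} over $y$ therefore gives $(N-|F|)q\leq|F|+f$. As
$q\leq1$, it follows that $Nq\leq f+2|F|\leq f+2L$.
\end{proof}

\begin{prop}\label{alternating}
In the setting of \ref{traj}(a), we have for every $p$ that
\begin{equation}
\big\|\fix(\tau_n\cdots\tau_1)\big\|_p\leq(n+1)\big(f+2p(n+1)\big).
\end{equation}
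\end{prop}

\begin{proof}
Let $E_a$ be the event that $\tau_n\cdots\tau_1$ fixes $z_a$, that is, that the
$a$-th trajectory ends where it began. On $E_a$ this trajectory contains a term
which is not fresh. Its first such term occupies one of $n+1$ positions, and
either begins the trajectory or follows a fresh term. By Lemma \ref{step}, the
conditional probability of $E_a$ given the first $a-1$ trajectories is thus at
most $(n+1)(f+2L)/N$. Those trajectories determine $E_1,\ldots,E_{a-1}$, so
\[
\E\left[\left(\frac{\fix(\tau_n\cdots\tau_1)}{N}\right)^p\right]
=P(E_1\cap\cdots\cap E_p)
\leq\left(\frac{(n+1)(f+2L)}{N}\right)^p.\qedhere
\]
\end{proof}

\section{Short Cycles of Restricted Permutations.}

\begin{cyc}
For a non-empty set $A$ of positive integers, $\Sym_N^{(A)}$ is the set of
$\sigma\in\Sym_N$ whose cycle lengths all lie in $A$. It is a union of conjugacy
classes. By convention, $\Sym_0^{(A)}$ has one element. We write $X_j(\sigma)$ for
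the number of points which lie in cycles of $\sigma$ of length $j$.
\end{cyc}

\begin{prop}\label{short}
Let $\sigma$ be uniformly distributed over $\Sym_N^{(A)}\neq\emptyset$, and let
$j,m\in A$. Then for every $p$,
\begin{equation}
\|X_j(\sigma)\|_p\leq N^{j/m}+jmp.
\end{equation}
\end{prop}

\begin{proof}
Put $M=jmp$. We may assume that $M\leq N$, since $X_j(\sigma)\leq N$. For
$h\in\{j,m\}$, let $Y_h$ be the number of $M$-tuples $(y_1,\ldots,y_M)$ of distinct
points such that
\[
(y_1\,\cdots\,y_h),\quad(y_{h+1}\,\cdots\,y_{2h}),\quad\ldots,\quad
(y_{M-h+1}\,\cdots\,y_M)
\]
are cycles of $\sigma$. A given tuple is counted for exactly
$\big|\Sym_{N-M}^{(A)}\big|$ choices of $\sigma$, one for each allowed permutation
of the remaining points. This number does not depend on $h$, so
\begin{equation}\label{equal}
\E\,Y_j=\E\,Y_m.
\end{equation}

For a given $\sigma$, each block of $h$ entries is determined by its first entry,
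which can be any point of an $h$-cycle not yet used. Hence
\[
Y_h=\prod_{i=0}^{M/h-1}\big(X_h(\sigma)-ih\big),
\]
where one factor vanishes if there are fewer than $M/h$ such cycles. In
particular, $Y_m\leq N^{jp}$ and $Y_j\geq Z^{mp}$, where
$Z=\max\{X_j(\sigma)-M,0\}$. Now \eqref{equal} gives $\|Z\|_{mp}\leq N^{j/m}$, and
therefore
\[
\|X_j(\sigma)\|_p\leq\|Z\|_p+M\leq\|Z\|_{mp}+M\leq N^{j/m}+M.\qedhere
\]
\end{proof}

\begin{remks}
(a) If $A$ is finite and $m=\max A$, the bound is asymptotically sharp for fixed
$p$, since $\E X_j(\sigma)\sim N^{j/m}$ by \cite[Proposition 3.7]{Neagu}. The
asymptotics of the higher moments in this case are derived in
\cite[Section 2.2]{BG-cycles} from Neagu's saddle point estimate. Related results
on the scarcity of short cycles under general cycle weights are proved in
\cite{BUV}, also by the saddle point method.

(b) For general infinite $A$, the asymptotic formula on which \cite{Neagu} relies
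can fail \cite[Remarks 3.8(b)]{Neagu}. Only an upper bound is needed below, which
is why \eqref{condition} can be dropped.
\end{remks}

\section{Asymptotic Freeness.}

\begin{haar}
Let $(\A,\varphi)$ be a $*$-probability space, that is, a unital complex
$*$-algebra with a positive linear functional satisfying $\varphi(1)=1$.

(a) Elements $u_1,\ldots,u_s\in\A$ are \emph{$*$-free} if
$\varphi(a_n\cdots a_1)=0$ whenever $n\geq1$, each $a_i$ lies in the unital
$*$-algebra generated by $u_{r_i}$ and has $\varphi(a_i)=0$, and
$r_i\neq r_{i+1}$ for $i<n$.

(b) Let $d\in\N\cup\{\infty\}$. A unitary $u\in\A$ is a \emph{$d$-Haar unitary} if
$\varphi(u^e)=0$ for all integers $e$ with $0<|e|<d$ and, when $d$ is finite,
$u^d=1$.
\end{haar}

\begin{mats}
For $\sigma\in\Sym_N$, let $M_\sigma$ be the matrix sending the $i$-th standard
basis vector to the $\sigma(i)$-th. The map $\sigma\mapsto M_\sigma$ is a unitary
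representation, and its normalized trace is $\tr M_\sigma=\fix(\sigma)/N$.
\end{mats}

\begin{notn}\label{setting}
(a) Let $A_1,\ldots,A_s$ be arbitrary non-empty sets of positive integers, and put
$d_r=\sup A_r$. Let $u_1,\ldots,u_s$ be $*$-free in $(\A,\varphi)$, with $u_r$ a
$d_r$-Haar unitary.

(b) Let $N_1<N_2<\cdots$ be positive integers for which all the sets
$\Sym_{N_k}^{(A_r)}$ are non-empty. For each $k$, let
$\sigma_1\tok,\ldots,\sigma_s\tok$ be independent, with $\sigma_r\tok$ uniform over
$\Sym_{N_k}^{(A_r)}$, and let $U_r\tok$ be the matrix of $\sigma_r\tok$. All of
these are defined on one probability space. Nothing is assumed about the
dependence between different values of $k$.

(c) A \emph{word} is a finite string of the symbols $g_1,g_1^*,\ldots,g_s,g_s^*$.
Substituting $u_r$ for $g_r$ and $u_r^{-1}=u_r^*$ for $g_r^*$ in a word $w$ gives an
element $u_w\in\A$. The permutation $\sigma_w\tok$ and its matrix $U_w\tok$ are
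defined in the same way. The empty word gives the identity.
\end{notn}

We can now state Neagu's theorem, with its hypotheses on the sets $A_r$ removed.

\begin{thm}\label{thm}
In the setting of \ref{setting}, the families $\big(U_r\tok\big)_{r=1}^s$ converge
to $(u_r)_{r=1}^s$ in $*$-distribution, both in expectation and almost surely.
That is, for every word $w$:

\smallskip
(a) $\E\big(\tr U_w\tok\big)\to\varphi(u_w)$ as $k\to\infty$.

\smallskip
(b) $\tr U_w\tok\to\varphi(u_w)$ almost surely as $k\to\infty$.
\end{thm}

The next lemma bounds the error by the number of points in short cycles of
non-maximal length.

\begin{lemma}\label{reduction}
Let $w$ be a word of length $\ell$, and put
\[
J=\big\{(r,j)\,\big|\,r\in[s],\ j\in A_r,\ j\leq\ell,\ j<d_r\big\},
\qquad
B\tok=\sum_{(r,j)\in J}X_j\big(\sigma_r\tok\big).
\]
Then for all $k$ and $p$,
\begin{equation}\label{error}
N_k\,\big\|\tr U_w\tok-\varphi(u_w)\big\|_p
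\leq(2\ell+1)\big\|B\tok\big\|_p+2p(\ell+1)^2.
\end{equation}
\end{lemma}

\begin{proof}
We omit $k$ from the notation, so that the left side of \eqref{error} is
$\|\fix(\sigma_w)-N\varphi(u_w)\|_p$. Starting from $w$, delete blocks of
consecutive symbols of the forms
\[
g_rg_r^*,\qquad g_r^*g_r,\qquad\text{and, if $d_r<\infty$,}\qquad
g_r^{d_r},\qquad(g_r^*)^{d_r},
\]
until none remains. After at most $\ell$ deletions we reach a word $v$ with
$u_v=u_w$.

Deletions of the first two forms do not change the associated permutation. A
deletion of either of the other forms requires $d_r\leq\ell$. In that case every
point moved by $\sigma_r^{\pm d_r}$ lies in a cycle of $\sigma_r$ of length less
than $d_r$, and so is counted by $B$. Thus, for any $\alpha,\beta\in\Sym_N$, the
permutations $\alpha\sigma_r^{\pm d_r}\beta$ and $\alpha\beta$ differ at no more than
$B$ points. Consequently
\begin{equation}\label{deletions}
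|\fix(\sigma_w)-\fix(\sigma_v)|\leq\ell B.
\end{equation}
If $v$ is empty, then $\fix(\sigma_v)=N=N\varphi(u_w)$, and \eqref{error} follows.

Otherwise, grouping $v$ into maximal runs of equal symbols gives
\[
u_v=u_{r_n}^{e_n}\cdots u_{r_1}^{e_1},\qquad
\sigma_v=\sigma_{r_n}^{e_n}\cdots\sigma_{r_1}^{e_1},
\]
where $1\leq n\leq\ell$, $r_i\neq r_{i+1}$, $0<|e_i|<d_{r_i}$, and $|e_i|\leq\ell$.
By the definition of freeness, $\varphi(u_w)=\varphi(u_v)=0$. A fixed point of
$\sigma_{r_i}^{e_i}$ lies in a cycle of $\sigma_{r_i}$ of length at most $|e_i|$, so
$\fix(\sigma_{r_i}^{e_i})\leq B$.

Now condition on the cycle types of $\sigma_1,\ldots,\sigma_s$. Then $B$ is
constant, and the permutations are independent and uniform over conjugacy
classes. Proposition \ref{alternating} applies with $f=B$, and averaging over the
cycle types gives
\[
\E\big[\fix(\sigma_v)^p\big]
\leq(\ell+1)^p\,\E\big[\big(B+2p(\ell+1)\big)^p\big].
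\]
Hence $\|\fix(\sigma_v)\|_p\leq(\ell+1)\|B\|_p+2p(\ell+1)^2$, which together with
\eqref{deletions} proves \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $w$, and let $J$ be as in Lemma \ref{reduction}. For each $(r,j)\in J$ we have
$j<\sup A_r$, so we can choose $m\in A_r$ with $m>j$. Since $J$ is finite, there is
$\delta\in(0,1]$ such that $j/m\leq1-\delta$ for all these choices.
Proposition \ref{short} and Lemma \ref{reduction} now give
\begin{equation}\label{rate}
\big\|\tr U_w\tok-\varphi(u_w)\big\|_p\leq Cp\,N_k^{-\delta}
\qquad\text{for all $k$ and $p$},
\end{equation}
where $C$ and $\delta$ depend only on $w$ and $A_1,\ldots,A_s$.

Taking $p=1$ proves (a). For (b), take $p\geq2/\delta$. Since $N_k\geq k$,
\[
\E\sum_{k=1}^\infty\big|\tr U_w\tok-\varphi(u_w)\big|^p
\leq(Cp)^p\sum_{k=1}^\infty\frac1{k^2}<\infty.
\]
The series on the left therefore converges almost surely, and so its terms tend
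to zero almost surely.
\end{proof}

\begin{remks}
(a) If all the $A_r$ are finite, choosing $m=d_r$ gives \eqref{rate} with
$\delta=1/\max_rd_r$. If each $A_r$ is a singleton or is infinite, every $m$ can be
chosen as large as we like, and \eqref{rate} holds for each $\delta\in(0,1)$, with
$C$ depending on $\delta$.

(b) Besides its main theorem, \cite{Neagu} contains exact asymptotics for the
probabilities appearing in the moment expansion, the sharper rates for
expectations which follow from them, and a closing remark on Gaussian matrices.
These are neither used nor reproved here.
\end{remks}

\end{document}
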